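\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Mean spacings at the tip of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_n$ be the large time limit of the mean distance between the $n$-th and the $(n+1)$-th rightmost particles of branching Brownian motion. We prove that $d_n=1/n-(1+o(1))/(n\log n)$, as predicted by Brunet and Derrida, for every offspring law with no deaths and finite variance. For binary branching we also show that $d_n$ and $1/n-d_n$ are completely monotone sequences.
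\end{abstract}

\section{Introduction}

Branching Brownian motion (BBM) starts with one particle at the origin. Particles move as independent Brownian motions of variance $2$ per unit time, and each is replaced at rate $1$ by $j\geq 1$ particles with probability $p_j$. We assume that
\begin{equation}\label{eq-offspring}
\mbox{$\sum_{j\geq 1}$}\, jp_j=2\,,\qquad \mbox{$\sum_{j\geq 1}$}\, j^2p_j<\infty\,.
\end{equation}
Every nontrivial offspring law with no deaths and finite variance can be brought to this form by changing $p_1$ and rescaling time and space. Write $X_1(t)\geq X_2(t)\geq\cdots$ for the positions at time $t$, and set
$$d_n(t)=\E\big(X_n(t)-X_{n+1}(t)\big)\,,$$
where the difference is taken to be $0$ if there are at most $n$ particles.

For a Poisson process of intensity $\e^{-x}dx$, which describes the extremes of independent variables, the $n$-th mean spacing is exactly $1/n$. In 2009, Brunet and Derrida \cite{BD09} predicted that branching changes this value by a universal logarithmic correction. Our main result confirms their prediction for BBM.

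\begin{theorem}\label{thm-spacing}
Assume \eqref{eq-offspring}. The limit $d_n=\lim_{t\to\infty}d_n(t)$ exists for every $n\geq 1$, and
$$d_n=\frac1n-\frac{1+o(1)}{n\log n}\qquad\mbox{as } n\to\infty\,.$$
\end{theorem}

When the branching is binary, the spacings have an exact structure, and the comparison with the Poisson value holds at every rank.

\begin{theorem}\label{thm-binary}
If $p_2=1$, there is a measurable function $\xi:[0,1]\to[0,1]$ such that
$$d_n=\int_0^1 s^{n-1}\xi(s)\,ds\qquad\mbox{for all } n\geq 1\,.$$
In particular, $(d_n)$ and $(1/n-d_n)$ are completely monotone, and $0<d_n<1/n$ for all $n$.
\end{theorem}

\noindent{\bf Related work.} The position of the rightmost particle was determined by Bramson \cite{Bramson78,Bramson83}, and its limit law was represented by Lalley and Sellke \cite{LS87}. Brunet and Derrida \cite{BD09,BD11} observed that the generating function of $(d_n)$ is the delay of a Fisher--KPP front, and obtained their prediction from a heuristic evaluation of this delay. The point process at the tip was then identified as a randomly shifted, decorated Poisson process by Arguin, Bovier and Kistler \cite{ABK13} and by A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS13}.

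For binary branching, much is known about the number of particles within distance $v$ of the tip. Cortines, Hartung and Louidor \cite{CHL19} showed that it grows like $v\e^{v}$. Mytnik, Roquejoffre and Ryzhik \cite{MRR22} proved a precise expansion of the delay for small initial data, and deduced that this number has $1$-stable fluctuations; see also Hartung, Louidor and Wu \cite{HLW25}. The tail of the first spacing was found by Berestycki et al.\ \cite{BBG22}.

The work closest to ours is \cite{MRR22}, from which the binary case of Proposition~\ref{prop-tail} below can also be extracted. It describes $\sum_n d_nz^n$ for real $z$, and hence averages of $d_n$ over long ranges of $n$. Such information does not determine an individual spacing. For example, doubling every atom of a point process preserves the form of these asymptotics and makes every second spacing vanish. To our knowledge, Theorem~\ref{thm-spacing} was open even for binary branching.

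\medskip
\noindent{\bf A few words on the proof.} Our proof has points in common with the approach of Ding and Zeitouni \cite{DZ14} to the near maxima of the two-dimensional Gaussian free field. They reach the order statistics through functionals that are themselves maxima of auxiliary processes. They estimate the gap below the largest value by displacing a single value and comparing the densities before and after, and they strengthen weak lower bounds by sprinkling. Our starting point resembles the first device, and we use loose analogues of the other two, though not their Gaussian comparison inequalities.

Our auxiliary maximum is that of the BBM in which each final particle is kept with probability $\epsilon$. Its mean generates the sequence $(d_n)$, and this turns the problem into one about a renewal sequence (Section~\ref{sec:renewal}). We then write both $nd_n$ and $1$ as weights of configurations with a marked particle. In the first, the particle lies above a given level; in the second, it has been displaced down to that level. So $1-nd_n$ measures the effect of one displacement.

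In a tree, a particle cannot be moved without its ancestors, so the displacement has to be spread along the ancestral line. Read backwards, this line is a Brownian motion killed near a wall at distance $\log(1/\epsilon)$, which we locate by sprinkling. The weight of a configuration is nearly linear in the distance to the wall, and this is the source of the term $1/\log n$. A second, much faster displacement shows that no single rank carries exceptional weight. Both displacements are carried out in Section~\ref{sec:displace}, and the theorems are proved in Section~\ref{sec:spacings}.

\medskip
\noindent{\bf Discussion and open problems.} Brunet and Derrida expect the same law for branching random walks in discrete time. We do not prove this, and we do not treat the Gaussian free field, whose extremal process is also a decorated Poisson process \cite{BL18}. The proof of Theorem~\ref{thm-spacing} in Section~\ref{sec:spacings} uses only the generating function \eqref{eq-delay} and Propositions~\ref{prop-tail} and~\ref{prop-local}, so it would suffice to establish those for these models. We also do not know whether $d_n<1/n$ holds at every rank for a general offspring law.

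\medskip
\noindent{\bf Notation.} Let $N_t(x)$ be the number of particles above $x$ at time $t$, and put $m_t=2t-\frac32\log(t+1)$. For $z\in[0,1)$ we write
$$\epsilon=1-z\,,\qquad L=\log(1/\epsilon)\,,\qquad u_z(t,x)=1-\E z^{N_t(x)}\,.$$
Thus $u_z(t,\cdot)$ is the tail of the thinned maximum. It solves the Fisher--KPP equation with initial condition $\epsilon\one\{x<0\}$. All Brownian motions have variance $2$ per unit time. The constants $c,C>0$ may depend on the offspring law and may change from line to line.

\section{Spacings and marked particles}\label{sec:renewal}

In this section we express the spacings through a sequence of cluster weights, and represent these weights by means of a single marked particle.

\subsection{The delay of the front}

We take the following facts about BBM from the literature. Part (i) is due to Bramson \cite{Bramson78}. Part (ii) combines his convergence theorem and tail estimate \cite{Bramson83} with the representation of \cite{LS87}; the formula for the constant is derived in \cite[Section 4]{ABK13}.

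\begin{lemma}\label{lem-known}
(i) The family $(X_1(t)-m_t)_{t\geq 0}$ is tight, and $\P(X_1(t)>m_t+x)\leq C\e^{-x/2}$ for all $t,x\geq 0$.

\noindent (ii) For every $z\in[0,1)$, the limit
\begin{equation}\label{eq-Lambda}
\Lambda(z)=\lim_{r\to\infty}\int_0^\infty y\e^{y}\,u_z(r,2r+y)\,dy
\end{equation}
exists in $(0,\infty)$. There is a random variable $Z\in(0,\infty)$, a constant multiple of the limit of the derivative martingale, such that for all $z\in[0,1)$ and $x\in\R$,
$$\lim_{t\to\infty}\E z^{N_t(m_t+x)}=\E\exp\big(-\Lambda(z)Z\e^{-x}\big)\,.$$
\end{lemma}

We fix $C_0$ such that $\P(X_1(t)>m_t-C_0)\geq 1/2$ for all $t\geq 0$. The next identity is that of Brunet and Derrida \cite{BD09}. We include a proof in order to justify the convergence of the means.

\begin{lemma}\label{lem-delay}
The limits $d_n$ exist, and
\begin{equation}\label{eq-delay}
\sum_{n\geq 1}d_nz^n=\log\frac{\Lambda(0)}{\Lambda(z)}\,,\qquad z\in[0,1)\,.
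\end{equation}
\end{lemma}
\begin{proof}
Let $H_t$ be the event that there are more than $n$ particles at time $t$. Then
$$d_n(t)=\int_\R\P(N_t(m_t+x)=n,\ H_t)\,dx\,.$$
By Lemma~\ref{lem-known}(ii) and $\P(H_t)\to1$, the integrand converges to the coefficient of $z^n$ in $\E\exp(-\Lambda(z)Z\e^{-x})$. For $x>0$ it is dominated by Lemma~\ref{lem-known}(i). To dominate it on the negative axis, we show that for large $x$,
\begin{equation}\label{eq-left}
\P(X_{n+1}(t)\leq m_t-x,\ H_t)\leq C_n\e^{-cx}\,.
\end{equation}
Put $s=x/10$. The probability that some particle is below $-x/2$ at time $s\wedge t$ is at most $\e^{s-x^2/(16s)}\leq \e^{-x/2}$. This settles the case $t\leq s$, in which $m_t-x\leq -x/2$.

Suppose that $t>s$. The population dominates a Yule process of rate $1-p_1>0$, so at time $s$ it is at least $x$ except with probability $x\e^{-(1-p_1)s}$. Each particle above $-x/2$ at time $s$ has, independently and with probability at least $1/2$, a descendant at time $t$ above $-x/2+m_{t-s}-C_0>m_t-x$. This gives \eqref{eq-left}.

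By dominated convergence the limits $d_n$ exist, and
$$\sum_{n\geq1}d_nz^n=\E\int_\R\big(\e^{-\Lambda(z)Z\e^{-x}}-\e^{-\Lambda(0)Z\e^{-x}}\big)\,dx=\log\frac{\Lambda(0)}{\Lambda(z)}\,.\qedhere$$
\end{proof}

For $k\geq 1$ and $r>0$, define
$$q^r_k=\int_0^\infty y\e^y\,\P(N_r(2r+y)=k)\,dy\,,\qquad Q^r_k=\sum_{j\geq k}q^r_j\,.$$
The integral in \eqref{eq-Lambda} equals $\sum_kq_k^r(1-z^k)=(1-z)\sum_kQ^r_kz^{k-1}$. Since $Q_1^r\to\Lambda(0)$, the continuity theorem for generating functions shows that $q^r_k\to q_k$ and $Q^r_k\to Q_k$ as $r\to\infty$, where $Q_1=\Lambda(0)$ and $Q_k-Q_{k+1}=q_k\geq0$. Moreover,
\begin{equation}\label{eq-A}
\Lambda(z)=Q_1-\sum_{k\geq1}q_kz^k=(1-z)A(z)\,,\qquad A(z):=\sum_{k\geq 1}Q_kz^{k-1}\,.
\end{equation}
One may think of $q_k$ as the intensity of the clusters that have exactly $k$ particles above a fixed level.

\subsection{The ancestral line of a marked particle}

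Under $\P_y$, let $(B_s)_{s\leq r}$ be a Brownian motion started at $y$, and take an independent Poisson process of rate $2$ on $[0,r]$. At each of its points $s$, with probability $jp_j/2$, start $j-1$ independent BBMs from the origin, and count their particles that at age $s$ lie above $2s+B_s$. Let $K$ be the sum of all these counts. We write $\P_*$ for the law under which $B_0=-h$, where $h$ is a standard exponential variable. Backward descriptions of this kind are used in \cite{ABBS13,CHL19}.

\begin{lemma}\label{lem-spine}
Let $\omega(a)=(a-1+\e^{-a})\one\{a>0\}$. For all $k\geq 1$,
$$kq^r_k=\E_*\big[(B_r)_+;\,K=k-1\big]\,,\qquad Q^r_k=\E_0\big[\omega(B_r);\,K=k-1\big]\,.$$
\end{lemma}
\begin{proof}
We use the spine decomposition (see \cite{CR88,HH09}) together with Girsanov's theorem. The expectation of a sum over the particles alive at time $r$ equals an expectation with the weight $\e^{-W_r}$, in which the marked particle follows the path $2t+W_t$ for a Brownian motion $W$. It branches at rate $2$ with offspring law $(jp_j/2)$, and its siblings start independent BBMs.

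The quantity $k\P(N_r(2r+y)=k)$ is the expected number of particles above $2r+y$ for which exactly $k-1$ others are above $2r+y$. Multiply by $y\e^y$, integrate over $y>0$, and substitute $h=W_r-y>0$. The weight becomes $(W_r-h)_+\e^{-h}dh$. Put $B_s=W_r-W_{r-s}-h$, which is a Brownian motion started at $-h$. A particle descending from a sibling born at time $r-s$ ends above $2r+y$ exactly when its displacement exceeds $2s+B_s$. This proves the first identity.

For the second, note that $\int_0^{a_+}y\e^y\,dy=\e^a\omega(a)$. Hence $Q_k^r$ is the expected sum of $\e^a\omega(a)$ over the particles that have exactly $k-1$ others above them, where $2r+a$ is the position of the particle. The same computation now applies with $h=0$.
\end{proof}

Given $B$, we have $\E[z^K\mid B]=\exp(-\int_0^rV(t,B_t)\,dt)$, where
$$V(t,y)=\sum_{j\geq 1}jp_j\Big(1-\big(1-u_z(t,2t+y)\big)^{j-1}\Big)\,.$$
The function $V$ is nonincreasing in $y$. By \eqref{eq-offspring} and the bound $u_z(t,2t+y)\leq\epsilon\,\E N_t(2t+y)\leq\epsilon\e^{-y}$, it satisfies
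\begin{equation}\label{eq-V}
u_z(t,2t+y)\leq V(t,y)\leq C\e^{-(y+L)}\,.
\end{equation}
For $s\leq r$, define
$$G_r(s,y)=\E\Big[(B_r)_+\exp\Big(-\int_s^rV(t,B_t)\,dt\Big)\,\Big|\,B_s=y\Big]\,,$$
which is nondecreasing in $y$. We regard $V$ as a killing rate, and denote the killing time by $\tau$.

\section{Displacing one particle}\label{sec:displace}

By Lemma~\ref{lem-spine}, the passage from $kq_k$ to $Q_k$ amounts to moving the marked particle by $h$. We now estimate the effect of this move, and obtain the following two results.

\begin{prop}\label{prop-tail}
We have $\lim_{k\to\infty}kQ_k=1$.
\end{prop}

\begin{prop}\label{prop-local}
We have $q_1>0$, and $kq_k\leq Ck^{-1/25}$ for all $k\geq 1$.
\end{prop}

\subsection{The position of the wall}

By \eqref{eq-V}, there is almost no killing well above $-L$. The next lemma shows that there is substantial killing a little below $-L$. It is proved by sprinkling: we first run the BBM for most of the time, and then let the leader multiply.

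\begin{lemma}\label{lem-sprinkling}
For every $\delta\in(0,1/10)$ there are $c_\delta,a_\delta>0$ such that, for all small $\epsilon$,
$$V(t,y)\geq c_\delta\qquad\mbox{whenever } t\geq a_\delta L \mbox{ and } y\leq-(1+\delta)L-2\log t\,.$$
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $\eta-\eta^2/4>\eta/(1+\delta/2)$. Since $\E N_s((2-\eta)s)=\e^{s(\eta-\eta^2/4)+o(s)}$, we can fix $s\geq1$ such that
$$\mu:=\E N_s((2-\eta)s)\geq\e^{s\eta/(1+\delta/2)}\,.$$
Consider the particles at times $s,2s,\ldots$ whose ancestors advanced by more than $(2-\eta)s$ in each period. They form a Galton--Watson process with mean $\mu>1$ and finite variance. By the Paley--Zygmund inequality, its $j$-th generation has at least $\mu^j/2$ members with probability at least some $p>0$ that does not depend on $j$.

Take $j=\lceil(1+\delta/2)L/(s\eta)\rceil$, $T=js$ and $a_\delta=2/\eta$. Then $\mu^j\geq1/\epsilon$, and for small $\epsilon$ we have $\eta T\leq(1+\delta)L$ and $T\leq a_\delta L$. Let $t\geq a_\delta L$. With probability at least $1/2$, the leader at time $t-T$ is above $m_{t-T}-C_0\geq 2(t-T)-2\log t$. Applying the preceding paragraph to its descendants gives
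$$\P\Big(N_t\big(2t-(1+\delta)L-2\log t\big)\geq \frac1{2\epsilon}\Big)\geq \frac p2\,.$$
By \eqref{eq-V}, the lemma holds with $c_\delta=\frac p2(1-\e^{-1/2})$.
\end{proof}

It follows that $G_r$ is close to the linear function that vanishes at $-L$.

\begin{lemma}\label{lem-linear}
For all small $\epsilon$, the killing time is almost surely finite, and
\begin{equation}\label{eq-G-upper}
G_r(s,y)\leq 2(y_++L)\qquad\mbox{for all } s\leq L^3,\ r\geq s,\ y\in\R\,.
\end{equation}
Furthermore, as $\epsilon\to0$,
\begin{equation}\label{eq-G-linear}
\limsup_{r\to\infty}\ \sup_{s\leq L^3,\ |y|\leq 0.6L}\big|G_r(s,y)-(y+L)\big|=o(L)\,.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1/10)$; constants in this proof may depend on $\delta$. Start the killed motion from $y\geq-0.6L$ at time $s\leq L^3$.

We begin with the upper bound. Let $Y=-\inf_{s\leq t\leq\tau}B_t$. We have $(B_r)_+\one\{\tau>r\}\leq B_{r\wedge\tau}+Y_+$, so optional stopping gives
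\begin{equation}\label{eq-stopping}
G_r(s,y)\leq y+\E Y_+\,.
\end{equation}
For $x\geq\delta L$, put
$$w=(1+\delta)L+x/2\,,\qquad s'=s+a_\delta L\,,\qquad t_x=\e^{x/4}\,.$$
For small $\epsilon$ we have $s'\leq t_x/2$. By Lemma~\ref{lem-sprinkling}, $V\geq c_\delta$ on $[s',t_x]\times(-\infty,-w]$. If $Y>w+x/2$, then one of the following three events occurs.

The first is that $B$ reaches $-w$ before time $s'$. Its probability is at most
$$2\exp\Big(-\frac{(0.4L+x/2)^2}{4a_\delta L}\Big)\leq2\e^{-cx}\,.$$

The second is that $\tau>t_x$. A Brownian motion started at $b$ fails to enter $(-\infty,0]$ by time $t/2$ with probability at most $Cb_+/\sqrt t$. Applying the arcsine law after the entrance time, we get
$$\E_b\exp\Big(-c_\delta\int_0^t\one\{B_v\leq0\}\,dv\Big)\leq \frac{C(b_++1)}{\sqrt t}\,.$$
We use this from time $s'$ on, with $b=B_{s'}+w$, and find that $\P(\tau>t_x)\leq C(|y|+L+x)\e^{-x/8}$. In particular, $\tau<\infty$ almost surely.

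The third is that $B_{s'}>-w$ and that $B$ reaches $-w-x/2$ during $[s',t_x\wedge\tau]$. Let $J(b)=\cosh(\sqrt{c_\delta}\,(b+w)_-)$. This function is $C^1$, and $J''=c_\delta J\one\{b<-w\}$. Hence $J(B_t)\one\{\tau>t\}$ is a supermartingale on $[s',t_x]$, and the third event has probability at most $1/\cosh(\sqrt{c_\delta}\,x/2)$.

Integrating the three bounds over $x\geq\delta L$ and using \eqref{eq-stopping}, we obtain
$$G_r(s,y)\leq y+(1+2\delta)L+o(|y|+L)\,,$$
uniformly in $r$, $s$ and $y\geq-0.6L$. This gives the upper bound in \eqref{eq-G-linear}. Together with the monotonicity of $G_r$ in $y$, it also gives \eqref{eq-G-upper}.

For the lower bound, let $b=(1-\delta)L$ and let $\zeta$ be the hitting time of $-b$. Since $(B_t+b)\one\{\zeta>t\}$ is a martingale,
\begin{align*}
G_r(s,y)&\geq\E\Big[(B_r+b)\Big(1-\int_s^rV(t,B_t)\,dt\Big);\,\zeta>r\Big]-b\,\P(\zeta>r)\\
&=y+b-\int_s^r\E\big[(B_t+b)V(t,B_t);\,\zeta>t\big]\,dt-b\,\P(\zeta>r)\,.
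\end{align*}
The Green function of $B+b$ on the positive half-line is $x\wedge x'$. By \eqref{eq-V}, the last integral is therefore at most $C\e^{-\delta L}\int_0^\infty x^2\e^{-x}dx=o(1)$. Also, $\P(\zeta>r)\to0$ as $r\to\infty$, uniformly over $s\leq L^3$ and $|y|\leq 0.6L$. Since $\delta$ was arbitrary, \eqref{eq-G-linear} follows.
\end{proof}

We record a consequence for later use. We have $|\omega(a)-a_+|\leq1$, and $\E_0z^K=\P_0(\tau>r)\to0$ as $r\to\infty$ when $\epsilon$ is small. Lemma~\ref{lem-spine} therefore gives
\begin{equation}\label{eq-Q-limit}
Q_k=\lim_{r\to\infty}\E_0\big[(B_r)_+;\,K=k-1\big]\,,
\end{equation}
and, for small $\epsilon$,
\begin{equation}\label{eq-two-weights}
A(z)=\lim_{r\to\infty}G_r(0,0)\,,\qquad-\Lambda'(z)=\lim_{r\to\infty}\int_0^\infty\e^{-h}G_r(0,-h)\,dh\,.
\end{equation}
Here the limits can be exchanged with the power series because $q^r_k\leq Q_k^r\leq Q_1^r$ is bounded for large $r$.

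\subsection{A slow displacement}

The error in \eqref{eq-G-linear} is much larger than the difference between the two quantities in \eqref{eq-two-weights}. We recover this difference by a coupling that fails only with probability of order $1/L$.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop-tail}.} Let $0<h\leq L/10$ and $r\geq L^3$. Let $B$ start from $0$, and let $B'=-h-B$ be its mirror image, which starts from $-h$. Let $\rho$ be the exit time of $B$ from $(-h/2,L/2)$, truncated at $L^3$. Up to time $\rho$, both paths stay in $[-0.6L,0.6L]$, where $V\leq C\e^{-0.4L}$. By the strong Markov property and \eqref{eq-G-upper},
$$G_r(0,0)-G_r(0,-h)=\E\big[G_r(\rho,B_\rho)-G_r(\rho,B'_\rho)\big]+O(L^4\e^{-0.4L})\,.$$
If $B_\rho=-h/2$, then $B'_\rho=B_\rho$ and the difference vanishes. The event $\rho=L^3$ has probability at most $C\e^{-cL}$. The remaining event, $B_\rho=L/2$, has probability $h/(L+h)+O(\e^{-cL})$. On it $B'_\rho=-L/2-h$, so by \eqref{eq-G-linear} the difference equals $L+h+o(L)$ for large $r$. Thus, as $\epsilon\to0$,
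$$\limsup_{r\to\infty}\ \sup_{0<h\leq L/10}\frac{|G_r(0,0)-G_r(0,-h)-h|}{1+h}\longrightarrow0\,.$$
For $h>L/10$ the difference lies in $[0,2L]$. Integrating against $\e^{-h}dh$, and using \eqref{eq-A} and \eqref{eq-two-weights}, we obtain
$$(1-z)A'(z)=A(z)+\Lambda'(z)\longrightarrow\int_0^\infty h\e^{-h}\,dh=1\qquad\mbox{as } z\uparrow1\,.$$
Karamata's Tauberian theorem \cite[Section 1.7]{BGT} now yields $\sum_{k\leq n}(k-1)Q_k\sim n$. Finally, $Q_k$ is nonincreasing. Summing over $n<k\leq(1+\delta)n$ and over $(1-\delta)n<k\leq n$, and letting $\delta\to0$, we conclude that $nQ_n\to1$. \qed

\subsection{A fast displacement}

The sequence $Q_k$ is monotone, so it has no spikes. We pass a weak form of this property to $kq_k$ by moving the particle within a time of order $\log k$ and comparing densities, in the manner of \cite[Section 4.2]{DZ14}.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop-local}.} For $0<T<r$, write $K=K'+K''$, where $K'$ comes from the Poisson points in $[0,T]$ and $K''$ from those in $(T,r]$. Define
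$$\nu_r(b,i)=\E\big[(B_r)_+;\,K''=i\mid B_T=b\big]\,,$$
which is $0$ for $i<0$. Let $\Xi$ be the total number of particles, in any position, in the BBMs that enter the definition of $K'$. Then $K'\leq\Xi$, the variable $\Xi$ is independent of $B$, and $\E\,\Xi\leq C\e^T$ by \eqref{eq-offspring}. With probability $\e^{-2T}$ there is no Poisson point in $[0,T]$, so for every starting point $y$,
\begin{equation}\label{eq-no-birth}
\E_y\big[(B_r)_+;\,K=i\big]\geq\e^{-2T}\,\E_y\nu_r(B_T,i)\,.
\end{equation}

Let $k$ be large and take $T=\frac18\log k$. Applying \eqref{eq-G-upper} with $\epsilon=1/k$, we get
$$\nu_r(b,i)\leq z^{-k}G_r(T,b)\leq C(b_++\log k)\qquad\mbox{for all } i\leq k\,.$$
By Lemma~\ref{lem-spine} and the Markov property at time $T$, we have $(k+1)q^r_{k+1}=\E_*\nu_r(B_T,k-K')$. Hence
\begin{align}
(k+1)q^r_{k+1}\leq{}&\sum_{0\leq j\leq k/2}\P(\Xi\geq j)\,\E_*\big[\nu_r(B_T,k-j);\,|B_T|\leq 2T\big]\nonumber\\
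&+C\,\E_*\big[\big((B_T)_++\log k\big)\big(\one\{|B_T|>2T\}+\one\{\Xi>k/2\}\big)\big]\,.\label{eq-split}
\end{align}
The density of $B_T$ under $\P_*$ is at most $1$, while under $\P_0$ it is at least $(4\pi T)^{-1/2}\e^{-T}$ on $[-2T,2T]$. By \eqref{eq-no-birth}, \eqref{eq-Q-limit} and Proposition~\ref{prop-tail}, the upper limit as $r\to\infty$ of the sum in \eqref{eq-split} is at most
$$C\sqrt T\,\e^{3T}\sum_{0\leq j\leq k/2}\P(\Xi\geq j)\,Q_{k-j+1}\leq \frac{C\sqrt T\,\e^{4T}}k\leq Ck^{-1/4}\,.$$
Next, $\E_*\e^{|B_T|/2}\leq4\e^{T/4}$, so $\P_*(|B_T|>2T)\leq4\e^{-3T/4}$. Also, $\P(\Xi>k/2)\leq Ck^{-7/8}$. By the Cauchy--Schwarz inequality, the second line of \eqref{eq-split} is at most $Ck^{-3/64}\log k$. This proves that $kq_k\leq Ck^{-1/25}$.

To see that $q_1>0$, take $T=1$. The function $\nu_r(b,0)$ is nondecreasing in $b$. It is at most $C(b_++1)$ uniformly in $r$, by \eqref{eq-G-upper} with a fixed small $\epsilon$. From \eqref{eq-no-birth} we get
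$$q_1^r\geq\e^{-2}\,\P_*(B_1\geq b)\,\nu_r(b,0)\qquad\mbox{for every } b\,.$$
If $q_1=0$, then $\nu_r(b,0)\to0$ for every $b$. By \eqref{eq-Q-limit} and dominated convergence, this would give $Q_1\leq\lim_r\E_0\nu_r(B_1,0)=0$, whereas $Q_1=\Lambda(0)>0$. \qed

\section{The mean spacings}\label{sec:spacings}

We now deduce Theorem~\ref{thm-spacing} from the two propositions of Section~\ref{sec:displace}, and then turn to binary branching.

\subsection{The asymptotic law}

By Proposition~\ref{prop-tail} we have $Q_k\to0$, so $\Lambda(z)=\sum_kq_k(1-z^k)$ extends continuously to the closed unit disc. Write
$$\frac1{\Lambda(z)}=\sum_{n\geq0}U_nz^n\,.$$
Then $Q_1U_n\in[0,1]$ is the renewal sequence of the law $(q_k/Q_1)$. The first assertion of the next lemma is a case of Erickson's strong renewal theorem \cite{Erickson70}. We also need a modulus of continuity, and obtain both by a Fourier argument of the type used there.

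\begin{lemma}\label{lem-renewal}
We have $U_n\sim1/\log n$. Moreover, for all large $n$ and all $1\leq k\leq n/2$,
\begin{equation}\label{eq-holder}
|U_n-U_{n-k}|\leq\frac{C\sqrt{k/n}}{\log n}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $|z|\leq1$ and $z\neq1$. Split the series for $A(z)$ at $k=1/|1-z|$. In the first part we use $|1-z^{k-1}|\leq k|1-z|$, and in the second we sum by parts. By Proposition~\ref{prop-tail}, this gives
$$A(z)=\sum_{k\leq1/|1-z|}Q_k+O(1)\,.$$
In addition, $\mathrm{Re}\,\Lambda(z)\geq q_1\mathrm{Re}(1-z)>0$, so $A$ has no zeros. Consequently,
\begin{equation}\label{eq-A-size}
c\log\frac4{|1-z|}\leq|A(z)|\leq C\log\frac4{|1-z|}\,,
\end{equation}
and $1/A$ is continuous on the closed disc. Since $1/A(z)=(1-z)/\Lambda(z)$, the $m$-th Fourier coefficient of $\beta(\theta)=1/A(\e^{i\theta})$ is $U_m-U_{m-1}$ for $m\geq1$.

Put $\eta=\pi/n$. The $m$-th coefficient of $\beta(\cdot+\eta)-\beta$ is $(\e^{im\eta}-1)(U_m-U_{m-1})$. Therefore
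\begin{equation}\label{eq-fourier}
U_n-U_{n-k}=\frac1{2\pi}\int_{-\pi}^\pi\big(\beta(\theta+\eta)-\beta(\theta)\big)D(\theta)\,d\theta\,,\qquad D(\theta)=\sum_{n-k<m\leq n}\frac{\e^{-im\theta}}{\e^{im\eta}-1}\,.
\end{equation}
In this sum $m\eta\in(\pi/2,\pi]$, so the factors $1/(\e^{im\eta}-1)$ are bounded and have bounded total variation. Summation by parts gives
$$|D(\theta)|\leq C\min(k,1/|\theta|)\leq C\sqrt{k/|\theta|}\,.$$

By \eqref{eq-A-size}, the range $|\theta|\leq2\eta$ contributes at most $Ck\eta/\log n$ to \eqref{eq-fourier}. For the remaining range, note that
$$|\Lambda(\e^{i(\theta+\eta)})-\Lambda(\e^{i\theta})|\leq\eta\sum_jq_j\min(j,n)=\eta\sum_{j\leq n}Q_j\leq C\eta\log n\,.$$
Using $A(z)=\Lambda(z)/(1-z)$ and \eqref{eq-A-size}, we deduce that for $2\eta\leq|\theta|\leq\pi$,
$$|A(\e^{i(\theta+\eta)})-A(\e^{i\theta})|\leq\frac{C\eta\log n}{|\theta|}\,,\qquad|\beta(\theta+\eta)-\beta(\theta)|\leq\frac{C\eta\log n}{|\theta|\log^2(8/|\theta|)}\,.$$
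This range therefore contributes at most
$$C\eta\sqrt k\,\log n\int_{2\eta}^\pi\frac{d\theta}{\theta^{3/2}\log^2(8/\theta)}\leq\frac{C\sqrt{k\eta}}{\log n}\,,$$
which proves \eqref{eq-holder}.

Finally, $\Lambda(z)\sim(1-z)\log\frac1{1-z}$ as $z\uparrow1$, so Karamata's theorem gives $\sum_{j\leq n}U_j\sim n/\log n$. For fixed $\delta\in(0,1/2)$, the average of $U_j$ over $(1-\delta)n<j\leq n$ is thus $(1+o(1))/\log n$. By \eqref{eq-holder}, $U_n$ differs from this average by at most $C\sqrt\delta/\log n$. Letting $\delta\to0$ gives $U_n\sim1/\log n$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-spacing}.} The limits exist by Lemma~\ref{lem-delay}. Differentiating \eqref{eq-delay}, and separately expanding $A(z)/\Lambda(z)=1/(1-z)$, we find that
$$nd_n=\sum_{k=1}^nkq_kU_{n-k}\,,\qquad1=\sum_{k=1}^nQ_kU_{n-k}\,.$$
Set $\Delta_k=Q_k-kq_k$. Since $\sum_{k\leq n}\Delta_k=nQ_{n+1}$, subtraction gives
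\begin{equation}\label{eq-main}
1-nd_n=nQ_{n+1}U_n+\sum_{k=1}^n\Delta_k(U_{n-k}-U_n)\,.
\end{equation}
The first term is $(1+o(1))/\log n$, by Proposition~\ref{prop-tail} and Lemma~\ref{lem-renewal}. It remains to show that the sum is $o(1/\log n)$.

For integers $1\leq a<b$ we have
$$\sum_{a<k\leq b}|\Delta_k|\leq(b-a)Q_a+b(Q_a-Q_{b+1})\,.$$
Fix $\delta\in(0,1/2)$. By Proposition~\ref{prop-tail}, the sum of $|\Delta_k|$ over any dyadic block is at most $C$, and its sum over $(1-\delta)n<k\leq n$ is at most $4\delta+o(1)$. We split the sum in \eqref{eq-main} into four ranges.
\begin{enumerate}
\item For $k\leq\delta n$, we apply \eqref{eq-holder} on each dyadic block. The contribution is at most $C\sqrt\delta/\log n$.
\item For $\delta n<k\leq(1-\delta)n$, we have $U_{n-k}-U_n=o(1/\log n)$ uniformly, and there are $O(\log(1/\delta))$ dyadic blocks. The contribution is $o(1/\log n)$.
\item For $(1-\delta)n<k\leq n-n^{1/50}$, both $U_{n-k}$ and $U_n$ are at most $C/\log n$. The contribution is at most $C(\delta+o(1))/\log n$.
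\item For $k>n-n^{1/50}$, Proposition~\ref{prop-local} gives $|\Delta_k|\leq Cn^{-1/25}$, and the sequence $U$ is bounded. The contribution is at most $Cn^{-1/50}$.
\end{enumerate}
Letting $n\to\infty$ and then $\delta\to0$, we conclude that $1-nd_n\sim1/\log n$. \qed

\subsection{Binary branching}

A function $f:(0,\infty)\to[0,\infty)$ is a \emph{complete Bernstein function} if it extends analytically to $\mathbb C\setminus(-\infty,0]$ and maps the upper half-plane into its closure. We use the following facts from \cite[Chapters 6 and 7]{SSV}. Such functions are concave and nondecreasing. The class is closed under composition, under integration against a positive measure when the result is finite, and under pointwise limits. If $f\not\equiv0$ belongs to the class, then there is a measurable $\chi:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq-exp-rep}
\log\frac{f(1)}{f(\epsilon)}=\int_0^\infty\Big(\frac1{\epsilon+v}-\frac1{1+v}\Big)\chi(v)\,dv\,,\qquad\epsilon>0\,.
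\end{equation}
Let $\mathcal B$ be the set of restrictions of complete Bernstein functions to $(0,1]$. By concavity and Helly's selection theorem, $\mathcal B$ is also closed under finite pointwise limits.

\begin{lemma}\label{lem-bernstein}
If $p_2=1$, then $\epsilon\mapsto u_{1-\epsilon}(t,x)$ belongs to $\mathcal B$ for all $t>0$ and $x\in\R$.
\end{lemma}
\begin{proof}
Divide $[0,t]$ into $j$ periods of length $s=t/j$. Consider the system in which, during each period, every particle first makes a centered Gaussian jump of variance $2s$, and then branches at rate $1$ without moving. Let $v_i(x)$ be the probability that, after $i$ periods, some particle above $x$ is kept by the $\epsilon$-thinning. The number of descendants of a particle after one period is geometric with parameter $\e^{-s}$. Hence
$$v_0(x)=\epsilon\one\{x<0\}\,,\qquad v_{i+1}(x)=\E\,\varphi\big(v_i(x-W_s)\big)\,,\qquad\varphi(w)=\frac w{\e^{-s}+(1-\e^{-s})w}\,,$$
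where $W$ is a Brownian motion. The M\"obius map $\varphi$ is a complete Bernstein function. By induction, $v_j(x)$ belongs to $\mathcal B$ as a function of $\epsilon$.

This system has the same genealogical tree as the BBM. Given the tree, its final positions are centered Gaussian, with the covariances of the BBM except that the splitting times are rounded up to multiples of $s$. They converge in law to the BBM positions as $j\to\infty$. Since the latter have no atoms, $v_j(x)\to u_{1-\epsilon}(t,x)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-binary}.} By Lemma~\ref{lem-bernstein} and \eqref{eq-Lambda}, the positive function $f(\epsilon)=\Lambda(1-\epsilon)$ belongs to $\mathcal B$. Combining \eqref{eq-delay} with \eqref{eq-exp-rep}, we get
$$\sum_{n\geq1}d_nz^n=\int_0^\infty\Big(\frac1{1+v-z}-\frac1{1+v}\Big)\chi(v)\,dv=\sum_{n\geq1}z^n\int_0^\infty\frac{\chi(v)}{(1+v)^{n+1}}\,dv\,.$$
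The substitution $s=1/(1+v)$ gives the stated formula, with $\xi(s)=\chi(1/s-1)$. It follows that $1/n-d_n=\int_0^1s^{n-1}(1-\xi(s))\,ds$, so both sequences are completely monotone. By Theorem~\ref{thm-spacing}, neither $\xi$ nor $1-\xi$ vanishes almost everywhere, and therefore $0<d_n<1/n$. \qed

\end{document}
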